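\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfi}{erfi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[All transformations of a Mordell integral]{The complete set of transformations of an integral analogue of the partial theta function}
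\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The error function transformation of Dixit, Roy and Zaharescu is extended from one modular substitution to all of $\SL_2(\Q)$, with arbitrary periodic coefficients. The extension is then shown to be complete. Together with a contour shift, it accounts for every algebraic or differential relation among these integrals, taken at arbitrary parameters and arbitrary linear functions of $z$, even when the relation has differentially algebraic coefficients. It follows that two families of hypergeometric integrals, whose evaluation was left open, satisfy no linear recurrence with polynomial coefficients. We also obtain a Riemann $\xi$-integral and a class number series for Ramanujan's integral analogue of the theta function.
\end{abstract}
\maketitle

\section{Introduction}

Integrals of a Gaussian against a quotient of exponentials go back to Riemann, Kronecker, Lerch and Ramanujan. They are named after Mordell \cite{mordell}, who worked out their modular behaviour, and since the thesis of Zwegers \cite{zwegers} they have been a basic tool in the theory of mock theta functions.

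For $z\in\C$ and $|\arg\alpha|<\pi/4$, put
\begin{gather*}
k(x):=\sqrt\alpha\,e^{z^2/8}\,\frac{e^{-\pi\alpha^2x^2}\sin(\sqrt\pi\alpha xz)}{e^{2\pi x}-1},\\
A:=\alpha^{1/2}e^{z^2/8}\erf(z/2),\qquad B:=\alpha^{-1/2}e^{-z^2/8}\erfi(z/2),
\end{gather*}
where $\erfi(z)=-i\erf(iz)$, and define
\begin{gather*}
G(z,\alpha):=A-4\int_0^\infty k(x)\,dx,\qquad G^*(z,\alpha):=A+4\int_{-\infty}^0k(x)\,dx,\\
R(z,\alpha):=\int_{-\infty}^\infty k(x)\,dx.
\end{gather*}
The function $R$ is Ramanujan's integral analogue of the theta function \cite{bx}. Since $\int_{-\infty}^0k=\int_0^\infty k+B/2$, we have
\begin{equation}\label{GR}
G=A+B-2R,\qquad G^*=G+4R.
\end{equation}
Dixit, Roy and Zaharescu \cite[Theorem 1.1]{drz} proved that for $\alpha>0$,
\begin{equation}\label{drz}
G(z,\alpha)=-iG(iz,1/\alpha)=\int_{\mathcal L}W(s)\,ds,
\end{equation}
where $\mathcal L$ is the line $\re s=\frac12$, directed upwards, and
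\[
W(s):=\frac{z}{4\pi^2i}\,\Gamma\Big(-\frac s2\Big)\Gamma\Big(\frac{s-1}2\Big)\xi(s)\,\alpha^{\frac12-s}e^{-z^2/8}\,{}_1F_1\Big(1-\frac s2;\frac32;\frac{z^2}4\Big).
\]
Here $\xi$ is Riemann's function. They write the integral in terms of $\Xi(t/2)=\xi(\frac{1+it}2)$. They also gave analogues for real primitive characters. Chen, Chen and Zwegers \cite{ccz} later obtained the transformation for periodic sequences that have mean zero and vanish at $0$.

All of these formulas belong to the substitution $\tau\mapsto-1/\tau$, where $\tau=i\alpha^2$. The purpose of this paper is to find \emph{all} the functional equations of $G$.

By a \emph{comb} we mean a finite linear combination of functions on $\R$ of the form
\[
\nu\longmapsto e^{2\pi i\mu\nu}\,\one_{\lambda+N\Z}(\nu)\qquad(\lambda,\mu\in\R,\ N\in\Q,\ N>0).
\]
Every periodic sequence, and in particular every Dirichlet character, is a comb. The dual $\widehat\chi$ of a comb $\chi$ is defined by Poisson summation: $\sum\widehat\chi(\nu)f(\nu)=\sum\chi(\nu)\widehat f(\nu)$ for Schwartz functions $f$, where $\widehat f(\nu)=\int_\R f(x)e^{2\pi i\nu x}dx$. The dual of the comb displayed above is $N^{-1}e^{2\pi i\lambda(\nu+\mu)}\one_{-\mu+N^{-1}\Z}(\nu)$. For $\tau$ in the upper half-plane $\HH$, let
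\begin{align*}
K_\chi(x)&:=\sum_\nu\widehat\chi(\nu)(\sgn x+\sgn\nu)e^{-2\pi|\nu x|},\\
F_\chi(\tau,z)&:=\mathrm{PV}\!\int_{-\infty}^\infty e^{\pi i\tau x^2+2\pi zx}K_\chi(x)\,dx.
\end{align*}
For $\chi=\one_\Z$ we drop the subscript. Then $K(x)=\coth\pi x$ and
\begin{equation}\label{RF}
R(z,\alpha)=\frac{\sqrt\alpha\,e^{z^2/8}}{2i}\,F\Big(i\alpha^2,\frac{i\alpha z}{2\sqrt\pi}\Big).
\end{equation}
By \eqref{GR}, every identity for $F$ is an identity between values of $G$ and error functions, and conversely. For $g=\mat abcd\in\SL_2(\R)$ we write, with the principal square root,
\[
(F_\chi|g)(\tau,z):=\frac{e^{\pi icz^2/(c\tau+d)}}{\sqrt{c\tau+d}}\,F_\chi\Big(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Big).
\]
This is a right action up to sign. Put $S=\mat0{-1}10$ and $T_r=\mat1r01$.

\begin{theorem}\label{thm1}
Let $\chi$ be a comb and let $g=\mat abcd\in\SL_2(\Q)$ with $c>0$. Put $\phi(\nu)=e^{-\pi iac\nu^2}\chi(c\nu)$ and, if $a\ne0$, $\phi^*(\nu)=e^{-\pi i\nu^2/(ac)}\widehat\phi(\nu)$. Then for $\tau\in\HH$ and $z\in\C$,
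\begin{equation}\label{gen}
(F_\chi|g)(\tau,z)=\frac{e^{\pi i/4}}{\sqrt c}\left\{F_{\phi^*}\Big(\tau+\frac ba,z\Big)-F_{\widehat\phi}\Big(\tau+\frac dc,z\Big)\right\},
\end{equation}
where the first term is omitted if $a=0$.
\end{theorem}

The cases $c\le0$ reduce to this one and to the change of variable
\begin{equation}\label{dil}
F_\chi(a^2\tau,az)=\sgn(a)\,F_{\chi(\cdot/a)}(\tau,z)\qquad(a\in\Q,\ a\neq0).
\end{equation}
For $g=S$ and $\chi=\one_\Z$, formula \eqref{gen} says that $R(iz,1/\alpha)=iR(z,\alpha)$, which by \eqref{GR} is the first equality in \eqref{drz}. For $g=\mat1011$ it gives
\[
\frac{e^{\pi iz^2/(\tau+1)}}{\sqrt{\tau+1}}F\Big(\frac\tau{\tau+1},\frac z{\tau+1}\Big)=M(\tau,z)-e^{\pi i/4}M(\tau+1,z),
\]
where $M(\tau,z)=F(\tau/4,z/2)-F(\tau,z)$. This is a companion of the three-term relation in \cite[Proposition 1.2]{zwegers}.

The principle behind Theorem \ref{thm1} is known. Mordell integrals are period integrals of unary theta functions \cite[Chapter 1]{zwegers}, and they define cocycles \cite{cl,gw}. We need the explicit form \eqref{gen} for our main result, which says that there are no other functional equations.

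Let $\D$ be the field of meromorphic functions of $z\in\C$ that satisfy a non-trivial algebraic differential equation. It contains the rational functions, $\erf$, the functions ${}_1F_1$, the theta and elliptic functions, and the exponentials of polynomials. We call finitely many entire functions \emph{independent} if they and all their derivatives are algebraically independent over $\D$.

Fix a set $\mathcal C$ of representatives for the cosets $\SL_2(\Q)g$ in $\SL_2(\R)$. A \emph{reduced integral} with comb $\psi$ and \emph{type} $(r,h,y)\in\Q\times\mathcal C\times(0,\infty)$ is the entire function
\[
z\longmapsto(F_\psi|T_rh)(iy,z).
\]

\begin{theorem}\label{thm2}
\textup{(i)} Let $\tau\in\HH$ and $p,z_0\in\C$ with $p\neq0$. A contour shift and one application of \eqref{gen} and \eqref{dil} give
\[
F(\tau,pz+z_0)=D_0(z)+D_1(z)\big(M_1(z)+M_2(z)\big).
\]
Here $M_1,M_2$ are reduced integrals, $D_1$ is the exponential of a polynomial of degree at most $2$, and $D_0$ is a finite linear combination of such exponentials.

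\textup{(ii)} Finitely many reduced integrals are independent if and only if, for each type, the combs attached to that type are linearly independent.
\end{theorem}

Consider any proposed polynomial relation over $\D$ among functions $F(\tau_j,p_jz+z_j)$ and their derivatives. Substitute (i), and expand the combs of each type in a basis. By (ii), the relation is true if and only if the resulting polynomial is zero. In this sense Theorem \ref{thm1} cannot be enlarged. No genericity is required of the $\tau_j$. The statement resembles the theorem of Brownawell and Kubota \cite{bk} on Weierstrass functions. We know of no earlier result of this kind for Mordell integrals.

For positive $\alpha$ the answer is particularly simple.

\begin{corollary}\label{cor1}
Let $(p_j,\alpha_j)$, $1\le j\le m$, be distinct pairs with $\alpha_j>0$, $p_j\ne0$ and $0\le\arg p_j<\pi/2$. Then the functions $G(p_jz,\alpha_j)$ are independent. Thus the first equality in \eqref{drz} generates all algebraic and differential relations over $\D$ among the functions $G(pz,\alpha)$ with $p\in\C\setminus\{0\}$ and $\alpha>0$.
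\end{corollary}

Next, let
\[
I_n(\alpha):=\int_0^\infty\frac{xe^{-\pi\alpha^2x^2}}{e^{2\pi x}-1}\,{}_1F_1\Big(-n;\frac32;2\pi\alpha^2x^2\Big)dx.
\]
It is shown in \cite{drz} that $I_{2k+1}(1)=-\frac1{4\pi}\,{}_2F_1(-2k-1,1;\frac32;2)$. Questions 1 and 2 of that paper ask for evaluations of $I_{2k}(1)$, and of $I_{2k+1}(\alpha)$ for $\alpha\ne1$. Paris \cite{paris} found very accurate approximations and doubted that the remainders have closed forms. The next result confirms his doubt. It excludes, in particular, any finite sum of products of gamma and hypergeometric factors whose parameters move by integers as $k$ varies.

\begin{corollary}\label{cor2}
Let $\alpha>0$ and $\epsilon\in\{0,1\}$. The sequence $k\mapsto I_{2k+\epsilon}(\alpha)$ satisfies a non-trivial linear recurrence with polynomial coefficients if and only if $\alpha=1$ and $\epsilon=1$.
\end{corollary}

Two more problems are raised in \cite[Section 7]{drz}. One is to find $\Xi$-integrals for $G^*$ and $R$. The other is to insert the variable $z$ into a class number formula of Mordell. Both have short solutions. Let $\mathcal B$ be a Barnes contour for $W$: it agrees with $\mathcal L$ outside a bounded set, and has the poles $0,2,4,\dots$ on its right and the poles $1,-1,-3,\dots$ on its left. Let $H(n)$ be the Hurwitz class number, with $H(0)=-1/12$.

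\begin{theorem}\label{thm3}
Let $z\in\C$, $|\arg\alpha|<\pi/4$ and $\beta=1/\alpha$. Then \eqref{drz} holds, and
\begin{align}
R(z,\alpha)&=-\frac12\int_{\mathcal B}W(s)\,ds,\qquad G^*(z,\alpha)=\int_{\mathcal L}W(s)\,ds-2\int_{\mathcal B}W(s)\,ds,\label{barnes}\\
R(z,\alpha)&=-\sum_{n=0}^\infty\frac{H(4n)+2H(n)}{2\sqrt n}\Big\{\sqrt\alpha\,e^{\frac{z^2}8-\pi n\alpha^2}\sin(\sqrt{\pi n}\,\alpha z)\nonumber\\
&\hspace{5cm}+\sqrt\beta\,e^{-\frac{z^2}8-\pi n\beta^2}\sinh(\sqrt{\pi n}\,\beta z)\Big\},\label{class}
\end{align}
where the term $n=0$ is read as a limit. For real $z\ne0$, neither $R$ nor $G^*$ equals $\int_\R f(t)\alpha^{it/2}dt$ for all $\alpha>0$ with $f\in L^1(\R)$.
\end{theorem}

The last sentence shows that the contour has to leave the critical line.

Section 2 collects preliminary facts, and Section 3 proves Theorem \ref{thm1}. Section 4 contains the main argument, a criterion for independence. We deduce Theorem \ref{thm2} and its corollaries in Section 5 and prove Theorem \ref{thm3} in Section 6. Section 7 lists some questions that remain.

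\section{Tools of the trade}

Combs are preserved by $\chi\mapsto\widehat\chi$, which is a bijection, and by rational dilations. They are also preserved by multiplication by $e^{\pi ir\nu^2}$ with $r\in\Q$, since this factor is a linear phase on $\lambda+N\Z$ when $rN^2\in2\Z$. A \emph{chirped comb} is a finite sum of functions $e^{\pi ib\nu^2}\chi(\nu/a)$, where $\chi$ is a comb and $a\neq0$ and $b$ are real. A chirped comb is bounded, and its support has $O(1+T)$ points in $[-T,T]$.

\begin{lemma}\label{weyl}
Let $\psi_l(\nu)=e^{\pi ib_l\nu^2}\chi_l(\nu/a_l)$, $1\le l\le m$, with combs $\chi_l$. Call $l$ and $l'$ equivalent if $a_l/a_{l'}\in\Q$ and $(b_l-b_{l'})a_la_{l'}\in\Q$. If $\sum_l\psi_l(\nu)\to0$ as $\nu\to+\infty$, then the sum over each equivalence class vanishes identically. In particular, a chirped comb that tends to $0$ at $+\infty$ is zero.
\end{lemma}

\begin{proof}
The sum over a class is a single function of the same form, so we may assume that the indices are pairwise inequivalent. Fix $l$ and $\nu_0\in\R$. Let $a$ be a sufficiently divisible positive integer multiple of $|a_l|$, and restrict to $\nu=\nu_0+an$, $n\in\Z$.

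If $a_{l'}/a_l\notin\Q$, then $\psi_{l'}(\nu)=0$ for all but finitely many $n$. Otherwise $\chi_{l'}(\nu/a_{l'})$ is a finite linear combination of functions $e^{2\pi i\mu n}$ with $\mu$ distinct modulo $1$. Hence we obtain a finite sum $\sum_kA_ke^{2\pi iP_k(n)}$ that tends to $0$, where the $P_k$ are real polynomials of degree at most $2$. Any two of them differ either by a quadratic with irrational leading coefficient, or by a linear polynomial with non-integral slope. By Weyl's theorem \cite{weyl} in the first case, and the geometric series in the second, the mean square of the sum is $\sum|A_k|^2$. So all $A_k$ vanish, and $\psi_l(\nu_0)=0$.
\end{proof}

Let $\chi(\nu)=e^{2\pi i\mu\nu}\one_{-\lambda+\Z}(\nu)$. Then $\widehat\chi(m-\mu)=e^{-2\pi i\lambda m}$ for $m\in\Z$, and summing a geometric series gives
\begin{equation}\label{coth}
K_\chi(x)=e^{2\pi\mu x}\coth\pi(x+i\lambda)+\sum_{m\in\Z}\big(\sgn(m-\mu)-\sgn m\big)e^{-2\pi i\lambda m-2\pi(m-\mu)x}.
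\end{equation}
The last sum is finite. By dilation and linearity, every $K_\chi$ has at most a simple pole at $x=0$, so the principal value defining $F_\chi$ exists.

For a chirped comb $\psi$ and $w$ in the lower half-plane $\HH^-$, put
\[
\Theta_\psi(w):=(\theta_{\psi,0}(w),\theta_{\psi,1}(w)),\qquad\theta_{\psi,k}(w):=\sum_\nu\psi(\nu)\nu^ke^{-\pi i\nu^2w}.
\]
By uniqueness of Dirichlet series, $\Theta_\psi$ determines $\psi$. Given $g=\mat abcd$, let $j(\tau)=\sqrt{c\tau+d}$ on $\HH$ and $j(w)=\overline{j(\bar w)}$ on $\HH^-$. For a pair $f=(f_0,f_1)$ of holomorphic functions on $\HH^-$, set
\[
(f|g)(w):=\big(j(w)^{-1}f_0(gw),\ j(w)^{-3}f_1(gw)\big).
\]
This too is a right action up to sign. Directly from the definition,
\begin{equation}\label{upper}
\Theta_\chi\big|\mat ab0{1/a}=\Theta_\psi,\qquad\psi(\nu)=j(w)^{-1}e^{-\pi i(b/a)\nu^2}\chi(\nu/a),
\end{equation}
where $j(w)$ is now a constant. For a comb $\chi$ and $t>0$, Poisson summation gives
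\begin{equation}\label{inv}
\theta_{\chi,0}(-it)=t^{-1/2}\theta_{\widehat\chi,0}(-i/t),\qquad i\theta_{\chi,1}(-it)=t^{-3/2}\theta_{\widehat\chi,1}(-i/t).
\end{equation}
Equivalently,
\begin{equation}\label{S}
\Theta_\chi|S=e^{\pi i/4}\Theta_{\widehat\chi}.
\end{equation}

\section{The general transformation}

For $\tau\in\HH$ and $w\in\HH^-$, put $u=i(w-\tau)$, so that $\re u>0$. To a pair $f$ we attach the following holomorphic differential in $w$:
\[
\Omega_f(\tau,z;w):=\Big(\frac zuf_0(w)+if_1(w)\Big)u^{-1/2}e^{\pi z^2/u}\,du.
\]
Let $g\in\SL_2(\R)$, $J=c\tau+d$ and $J'=cw+d=J-icu$. Under the substitution $(\tau,z,w)\mapsto(g\tau,z/J,gw)$ we have
\begin{equation}\label{subst}
u\mapsto\frac u{JJ'},\qquad\sqrt u\mapsto\frac{\sqrt u}{j(\tau)j(w)},\qquad du\mapsto\frac{du}{J'^2},\qquad\frac{z^2}u\mapsto\frac{z^2}u-\frac{icz^2}J.
\end{equation}
The sign in the second rule is correct at $w=\bar\tau$, and hence everywhere. It follows that
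\begin{equation}\label{cov}
j(\tau)^{-1}e^{\pi icz^2/J}\,\Omega_f(g\tau,z/J;gw)=\Omega_{f|g}(\tau,z;w).
\end{equation}

We call the points of $\R\cup\{\infty\}$ cusps. For a chirped comb $\psi$, the coefficient of $du$ in $\Omega_{\Theta_\psi}$ is $O(|u|^{-3/2})$ as $w\to\infty$ in any closed subsector of $\HH^-$. So $\Omega_{\Theta_\psi}$ may be integrated to the cusp $\infty$ along any non-horizontal ray, and the result does not depend on the ray. Integrals to other cusps are defined by transport through \eqref{cov}.

\begin{lemma}\label{period}
For every comb $\chi$ and every $g\in\SL_2(\R)$,
\[
(F_\chi|g)(\tau,z)=\int_{g^{-1}0}^{g^{-1}\infty}\Omega_{\Theta_\chi|g}(\tau,z;w).
\]
\end{lemma}

\begin{proof}
By \eqref{cov} it suffices to treat $g=I$. For real $x\ne0$ and $\nu$,
\[
\int_0^\infty\big(xt^{-1/2}+\nu t^{-3/2}\big)e^{-\pi tx^2-\pi\nu^2/t}\,dt=(\sgn x+\sgn\nu)e^{-2\pi|\nu x|}.
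\]
Multiply by $\widehat\chi(\nu)$, sum over $\nu$, and use \eqref{inv}. This gives
\[
K_\chi(x)=\int_0^\infty\big(x\theta_{\chi,0}(-it)+i\theta_{\chi,1}(-it)\big)e^{-\pi tx^2}dt.
\]
Insert this into the definition of $F_\chi$ and pair $x$ with $-x$. The double integral then converges absolutely, because $\theta_{\chi,0}(-it)\ll1+t^{-1/2}$, while $\theta_{\chi,1}(-it)$ decays exponentially at both ends. With $u=t-i\tau$, the integrals of $e^{-\pi ux^2+2\pi zx}$ and $xe^{-\pi ux^2+2\pi zx}$ over $\R$ are $u^{-1/2}e^{\pi z^2/u}$ and $zu^{-3/2}e^{\pi z^2/u}$. The result is the integral of $\Omega_{\Theta_\chi}$ along $w=-it$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $g=\mat{1/c}a0cST_{d/c}$. Since $c>0$, the square roots multiply without a change of sign. So \eqref{upper} and \eqref{S} give
\[
\Theta_\chi|g=e^{\pi i/4}c^{-1/2}\,\Theta_{\widehat\phi}|T_{d/c}.
\]
If $a\ne0$, then $d/c-b/a=1/(ac)$, and so $\Theta_{\widehat\phi}|T_{d/c}=\Theta_{\phi^*}|T_{b/a}$. In Lemma \ref{period}, split the path as $\int_{-b/a}^{-d/c}=\int_{-b/a}^\infty-\int_{-d/c}^\infty$. The same lemma, applied to $T_{b/a}$ and $T_{d/c}$, identifies the two pieces with the two terms in \eqref{gen}. If $a=0$, then $g^{-1}0=\infty$ and the first piece is absent.
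\end{proof}

\section{Divergent expansions and a criterion for independence}

The \emph{boundary} $\partial(\chi,g)$ is the function on cusps that takes the value $\Theta_\chi|g$ at $g^{-1}\infty$, the value $-\Theta_\chi|g$ at $g^{-1}0$, and the value $0$ elsewhere. Let $V$ be the complex span of all boundaries. An element $\ff=(f_r)$ of $V$ has finite support and satisfies $\sum_rf_r=0$.

For each cusp $r$, fix $h_r\in\SL_2(\R)$ with $h_rr=\infty$. If $g^{-1}\infty=r$, then $gh_r^{-1}$ is upper triangular. If $g^{-1}0=r$, then $S^{-1}gh_r^{-1}$ is upper triangular. So by \eqref{upper} and \eqref{S}, each $f_r$ equals $\Theta_\psi|h_r$ for some chirped comb $\psi$. We may therefore define
\[
\Phi_\ff(\tau,z):=\sum_r\int_{w_0}^r\Omega_{f_r}(\tau,z;w).
\]
This is linear in $\ff$ and does not depend on $w_0\in\HH^-$. By Lemma \ref{period}, $\Phi_{\partial(\chi,g)}=F_\chi|g$.

\begin{proposition}\label{crit}
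Let $\ff_1,\dots,\ff_m\in V$ and $y_1,\dots,y_m>0$. Suppose that for each $y$, the $\ff_j$ with $y_j=y$ are linearly independent. Then the functions $z\mapsto\Phi_{\ff_j}(iy_j,z)$ are independent.
\end{proposition}

The proof has two ingredients. The first is that each cusp contributes a Gaussian times a divergent series of exponentials. Such series were linked to Mordell integrals in \cite{zlz}.

\begin{lemma}\label{asym}
Let $\psi$ be a chirped comb, $\tau\in\HH$, $w_0\in\HH^-$ and $u_0=i(w_0-\tau)$. Put $E(z)=\int_{w_0}^\infty\Omega_{\Theta_\psi}(\tau,z;w)$.

\textup{(a)} $E$ is entire, and $E(z)\ll(1+|z|)\max\big(1,|e^{\pi z^2/u_0}|\big)$.

\textup{(b)} Suppose that $\re(z^2/u_0)\le-\eta|z|^2$, with $\eta>0$, on a closed sector of opening less than $\pi$. Then $\epsilon=\sgn\im z$ is a non-zero constant there for $z\neq0$. Moreover there is $\delta>0$ such that for every $N\ge1$, as $z\to\infty$ in the sector,
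\[
E(z)=i\sum_{|\nu|\le N}\psi(\nu)(\sgn\nu+\epsilon)\,e^{-\pi i\tau\nu^2+2\pi i\nu z}+O_N\big(e^{-\delta N|z|}\big).
\]
\end{lemma}

\begin{proof}
Integrate along $u=u_0t$, $t\ge1$. On this path $\im w\le-\rho t$, where $\rho=-\im w_0>0$. Thus $\theta_{\psi,0}$ is bounded and $\theta_{\psi,1}$ decays exponentially. Also $|e^{\pi z^2/u}|\le\max(1,|e^{\pi z^2/u_0}|)$. This proves (a).

In (b), the terms with $|\nu|>N$ contribute
\[
\ll(1+|z|)\int_1^\infty e^{-\pi\rho t/4}\,e^{-\pi\rho N^2t/2-\pi\eta|z|^2/t}\,dt\ll(1+|z|)e^{-\pi\sqrt{2\rho\eta}\,N|z|}.
\]
For a single $\nu$, put $X=\sqrt\pi(\nu u+iz)/\sqrt u$. Differentiation shows that
\[
\Big(\frac zu+i\nu\Big)u^{-1/2}e^{\pi z^2/u-\pi i\nu^2w}\,du=ie^{-\pi i\tau\nu^2+2\pi i\nu z}\,d(\erf X).
\]
As $t\to\infty$ we have $\erf X\to\sgn\nu$. At $t=1$ we have $X=i\sqrt\pi z/\sqrt{u_0}+O_N(1)$.

The hypothesis gives $|\arg(\pm iz/\sqrt{u_0})|<\pi/4$ for one choice of sign. Since $|\arg\sqrt{u_0}|<\pi/4$, it follows that $\pm\re(iz)>0$. So $\im z\neq0$, and the sign is $-\epsilon$. The usual estimate for the error function now gives $\erf X=-\epsilon+O_N(e^{-\eta|z|^2})$ at $t=1$.
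\end{proof}

The second ingredient is formal. It is modelled on Maillet's theorem \cite{maillet} that a power series whose coefficients grow too fast satisfies no algebraic differential equation.

Fix $z_1$ with $|z_1|=1$, and put $\ell(\omega)=-\re(\omega z_1)$. We work in the differential ring of formal sums $\sum_{\omega\in\C}a_\omega e^{\omega z}$ in which, for each $T$, only finitely many exponents with $\ell(\omega)\le T$ occur.

\begin{lemma}\label{formal}
For $1\le j\le m$, let
\[
U_j=\sum_{\nu>0}\psi_j(\nu)\,e^{\kappa_j\nu^2}e^{\sigma_j\nu z},\qquad\kappa_j>0,\quad|\sigma_j|=1,\quad\ell(\sigma_j)>0.
\]
Suppose that the $\psi_j$ are chirped combs, and that those with the same pair $(\sigma_j,\kappa_j)$ are linearly independent. Then the series $U_j^{(k)}$, $k\ge0$, are algebraically independent over $\C$.
\end{lemma}

\begin{proof}
Suppose not. Let $P\in\C[Y_{jk}]$ be a non-zero polynomial of least total degree with $P(U)=0$, where $U_j^{(k)}$ is substituted for $Y_{jk}$. Discard the indices $j$ that do not occur in $P$.

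The $\sigma_j$ lie in an open half-plane. So we can choose $\sigma$ among them, and a real linear form $L$ on $\C$, such that $L(\sigma)=0$ and $L(\sigma_j)>0$ whenever $\sigma_j\ne\sigma$. Let $\kappa$ be the largest $\kappa_j$ with $\sigma_j=\sigma$, and let $\Lambda=\{j:(\sigma_j,\kappa_j)=(\sigma,\kappa)\}$.

For $j\in\Lambda$, put $Q_{jk}=(\partial P/\partial Y_{jk})(U)$. By the minimality of $P$, these series are not all zero. Among the exponents occurring in them, choose $\omega_0$ with $\ell(\omega_0)$ least. Let $q_{jk}$ be the coefficient of $Q_{jk}$ at $\omega_0$. There is $\delta>0$ such that no exponent $\omega_0+\sigma x$ with $x<\delta$ and $x\ne0$ occurs in any $Q_{jk}$.

We first bound coefficients; $C$ denotes various constants. For $x\ge0$, the coefficient at $\omega_0+\sigma x$ of a fixed polynomial in the $U_j^{(k)}$ is a sum over tuples $(j_l,\nu_l)_l$ of bounded length with $\sum\sigma_{j_l}\nu_l=\omega_0+\sigma x$. Applying $L$ shows that $\nu_l\le C$ whenever $\sigma_{j_l}\ne\sigma$. Hence the remaining $\nu_l$ have sum at most $x+C$. There are $O((1+x)^C)$ tuples, and each contributes
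\begin{equation}\label{tuple}
\ll(1+x)^C\exp\Big((x+C)\max_{l:\,\sigma_{j_l}=\sigma}\kappa_{j_l}\nu_l\Big),
\end{equation}
an empty maximum being $0$. In particular, the coefficient of $Q_{jk}$ at $\omega_0+\sigma x$ is $O((1+x)^Ce^{\kappa(x+C)^2})$.

Now let $\nu$ be a large real number. For $j\in\Lambda$, let $U_j^+$ consist of the terms of $U_j$ with summation index greater than $2\nu/3$. For $j\notin\Lambda$, let $U_j^+=0$. Put $U_j^-=U_j-U_j^+$. By Taylor's formula,
\[
0=P(U)=P(U^-)+\sum_{j\in\Lambda}\sum_kQ_{jk}\,(U_j^+)^{(k)}+(\text{terms at least quadratic in }U^+).
\]
We compare coefficients at $\omega_0+\sigma\nu$.

The last group of terms contributes nothing, since all its exponents have $\ell>\frac43\nu\,\ell(\sigma)$. By \eqref{tuple}, the contribution of $P(U^-)$ is $O(e^{\kappa'\nu^2})$ for some $\kappa'<\kappa$. In the middle sum, the term of $U_j^+$ with index $\nu-x$, where $x<\nu/3$, is paired with the coefficient of $Q_{jk}$ at $\omega_0+\sigma x$. That coefficient vanishes unless $x=0$ or $x\ge\delta$. For $\delta\le x<\nu/3$ and large $\nu$,
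\[
(\nu-x)^2+(x+C)^2=\nu^2-2x(\nu-x-C)+C^2\le\nu^2-\delta\nu+C^2.
\]
After division by $e^{\kappa\nu^2}$, only the terms with $x=0$ are significant, and we obtain
\[
\sum_k(\sigma\nu)^k\sum_{j\in\Lambda}q_{jk}\psi_j(\nu)=O\big(\nu^Ce^{-\kappa\delta\nu}\big).
\]
Take the largest $k$ for which some $q_{jk}$ is non-zero, and divide by $\nu^k$. Then $\sum_{j\in\Lambda}q_{jk}\psi_j(\nu)\to0$ as $\nu\to+\infty$. By Lemma \ref{weyl} this chirped comb is zero, which contradicts the linear independence of the $\psi_j$, $j\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
For $\tau=iy$, put $v_y(w)=1/(i(w-\tau))$, with $v_y(\infty)=0$. This map is continuous and injective on the closure of $\HH^-$ in the Riemann sphere. If $(c,d)$ is the bottom row of $h_r$ and $J=c\tau+d$, then $v_y(r)=ic/J$. By \eqref{cov},
\begin{equation}\label{transport}
\int_{w_0}^r\Omega_{\Theta_\psi|h_r}(\tau,z;w)=J^{-1/2}e^{\pi v_y(r)z^2}E(z/J),
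\end{equation}
where $E$ is the function of Lemma \ref{asym} formed with $h_r\tau$ and $h_rw_0$. By \eqref{subst}, the quantity $z^2/u_0$ in that lemma becomes $(v_y(w_0)-v_y(r))z^2$.

Choose $z_1$ with $|z_1|=1$ so that, for each $y$ among the $y_j$, the numbers $\re(v_y(r)z_1^2)$ are distinct as $r$ runs over the finitely many cusps in the supports of the $\ff_j$. Call a cusp the \emph{leading cusp} $r_j$ of $\ff_j$ if it maximizes $\re(v_{y_j}(r)z_1^2)$ over the support of $\ff_j$. For each $y$, apply Gaussian elimination to the $\ff_j$ with $y_j=y$. We may then assume that, among indices with the same pair $(y_j,r_j)$, the values $\ff_j(r_j)$ are linearly independent.

Fix $j$, and write $y=y_j$, $r=r_j$ and $\ff_j(r)=\Theta_\psi|h_r$. The values of $\ff_j$ sum to zero, so its support contains a second cusp. Taking $w_0$ close to that cusp, we get
\[
\re(v_y(w_0)z_1^2)<\re(v_y(r)z_1^2).
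\]
Let $z\to\infty$ in a narrow sector about the ray through $z_1$. By \eqref{transport} and Lemma \ref{asym}(a), the cusps other than $r$ contribute $O(e^{-\eta|z|^2})$ to $e^{-\pi v_y(r)z^2}\Phi_{\ff_j}$, for some $\eta>0$. Lemma \ref{asym}(b) applies to the cusp $r$. So, with $\epsilon=\sgn\im(z_1/J)$ and a suitable constant $C_j$,
\[
\widetilde\Phi_j(z):=e^{-\pi v_y(r)z^2}\Phi_{\ff_j}(iy,z)-C_j\ \sim\ \frac{2i\epsilon}{\sqrt J}\sum_{\nu>0}\psi(\epsilon\nu)\,e^{-\pi i\nu^2h_r\tau+2\pi i\epsilon\nu z/J}.
\]
Here $\sim$ means that, for every $T$, all sufficiently long partial sums have error $O(e^{-T|z|})$.

We have $\im(h_r\tau)=y/|J|^2$. Take $2\pi\nu/|J|$ as the new summation index. The series then becomes a series $U_j$ as in Lemma \ref{formal}, with
\[
\kappa_j=\frac y{4\pi},\qquad\sigma_j=\frac{i\epsilon|J|}J.
\]
The new chirped comb $\psi_j$ arises from $\psi$ by a dilation and multiplication by a nowhere vanishing function, both depending only on $(y,r)$. The number $\kappa_j$ determines $y$, and then $\sigma_j^2=-\bar J/J$ determines $r$. So the hypotheses of Lemma \ref{formal} hold.

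By Cauchy's estimates, the expansions may be differentiated on the ray. If a polynomial $P$ over $\C$ vanishes at the $\widetilde\Phi_j^{(k)}$, then $0\sim P(U)$ on the ray. This forces $P(U)=0$. Otherwise the terms of $P(U)$ with the least value $\ell_0$ of $\ell$ would sum to $e^{-\ell_0|z|}$ times a non-zero trigonometric polynomial in $|z|$, and this is not $o(e^{-\ell_0|z|})$. Hence $P=0$ by Lemma \ref{formal}.

Finally, let $\mathcal F$ be the differential field generated over $\D$ by the $m$ functions $\Phi_{\ff_j}(iy_j,z)$. It contains the $\widetilde\Phi_j$, so its differential transcendence degree over $\C$ is at least $m$. This degree is additive in towers \cite[Chapter II, \S9]{kolchin}, and it is $0$ for $\D$ over $\C$. So $\mathcal F$ has degree $m$ over $\D$, and its $m$ generators are independent.
\end{proof}

\section{Completeness and its consequences}

\begin{proof}[Proof of Theorem \ref{thm2}]
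(i) Write $z_0=\lambda\tau+\mu$ with $\lambda,\mu\in\R$, and put $Z=pz$. In the integral defining $F(\tau,Z+z_0)$, replace $x$ by $x+i\lambda$. The integrand becomes
\[
e^{\pi i\lambda^2\tau+2\pi i\lambda(Z+\mu)}\,e^{\pi i\tau x^2+2\pi Zx}\,e^{2\pi\mu x}\coth\pi(x+i\lambda).
\]
Moving the path back to $\R$ produces finitely many residues or half-residues, each an exponential in $Z$. The finite sum in \eqref{coth} integrates to a sum of Gaussians in $Z$. Hence
\[
F(\tau,Z+z_0)=D_0(z)+e^{\pi i\lambda^2\tau+2\pi i\lambda(Z+\mu)}F_\chi(\tau,Z),
\]
with $\chi$ as in \eqref{coth} and $D_0$ of the stated form.

Now define real numbers $y,a,b,c,d$ by
\begin{equation}\label{choice}
y=\frac{\im\tau}{|p|^2},\qquad aiy+b=\frac\tau p,\qquad ciy+d=\frac1p.
\end{equation}
Then $g=\mat abcd$ has determinant $1$, and $F_\chi(\tau,pz)$ is a Gaussian times $(F_\chi|g)(iy,z)$. Write $g=g'h$ with $g'\in\SL_2(\Q)$ and $h\in\mathcal C$. By \eqref{gen} and \eqref{dil}, $F_\chi|g'$ is a sum of at most two functions $F_\psi|T_r$ with $r\in\Q$. Applying $h$ proves (i).

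(ii) The condition is necessary because $F_\psi$ is linear in $\psi$. For sufficiency we use Proposition \ref{crit}. After collecting terms of the same type, it is enough to rule out a relation
\[
\sum_k\partial(\psi_k,T_{r_k}h_k)=0
\]
in which the pairs $(r_k,h_k)\in\Q\times\mathcal C$ are distinct and $\psi_1\ne0$.

Evaluate this relation at the cusp $\rho=h_1^{-1}(-r_1)$. The $k$th term is supported on $h_k^{-1}\infty$ and $h_k^{-1}(-r_k)$. So the first term contributes, and no other term with $h_k=h_1$ does. By \eqref{S}, each contribution can be written as $\Theta_{\chi_k}|g_k$, where $\chi_k$ is a comb, $g_k\in\SL_2(\Q)h_k$ and $g_k\rho=\infty$. Also $\chi_1\ne0$.

The matrices $\gamma_k=g_kg_1^{-1}$ are upper triangular, and $\gamma_k$ is rational only for $k=1$. We have $\sum\pm\Theta_{\chi_k}|\gamma_k=0$. By \eqref{upper}, this is a vanishing sum of chirped combs in which the index $1$ is equivalent to no other index. Lemma \ref{weyl} gives $\chi_1=0$, a contradiction.
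\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By \eqref{GR}, \eqref{RF} and a rescaling of $z$, it is enough to show that the functions $F(i\alpha_j^2,\alpha_jp_jz)$ are independent. Put $\vartheta_j=\arg p_j$. The recipe \eqref{choice} gives $y_j=|p_j|^{-2}$ and
\[
g_j=\begin{pmatrix}\alpha_j&0\\0&\alpha_j^{-1}\end{pmatrix}\begin{pmatrix}y_j^{-1/2}\cos\vartheta_j&y_j^{1/2}\sin\vartheta_j\\-y_j^{-1/2}\sin\vartheta_j&y_j^{1/2}\cos\vartheta_j\end{pmatrix}.
\]
The boundary $\partial(\one_\Z,g_j)$ is supported on $y_j\cot\vartheta_j\in(0,\infty]$ and $-y_j\tan\vartheta_j\le0$. So, among indices with the same $y_j$, distinct $p_j$ give disjoint supports.

For indices with the same $p_j$, a linear relation between the boundaries gives, by \eqref{upper}, a linear relation between the functions $\one_{\alpha_j\Z}$. Evaluating at the smallest $\alpha_j$ involved shows that there is none. Proposition \ref{crit} now gives the first assertion. The second follows, because repeated use of \eqref{drz} moves any $\arg p$ into $[0,\pi/2)$.
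\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Multiplying power series gives
\[
e^{z^2/8}\sin(xz)=xz\sum_{n\ge0}{}_1F_1\Big(-n;\frac32;2x^2\Big)\frac{(z^2/8)^n}{n!},
\]
and therefore
\[
G(z,\alpha)=A-4\sqrt\pi\,\alpha^{3/2}\sum_{n\ge0}I_n(\alpha)\frac{z^{2n+1}}{8^nn!}.
\]
By \eqref{drz}, $-iG(iz,\alpha)=G(z,1/\alpha)$. So the part of the last series with $n\equiv\epsilon\pmod2$ is a non-zero multiple of $G(z,\alpha)+(-1)^\epsilon G(z,1/\alpha)$, plus a linear combination of $e^{z^2/8}\erf(z/2)$ and $e^{-z^2/8}\erfi(z/2)$.

This part satisfies a linear differential equation over $\C(z)$ if and only if $I_{2k+\epsilon}(\alpha)$ satisfies a linear recurrence with polynomial coefficients \cite[\S6.4]{stanley}. If $\alpha=1$ and $\epsilon=1$, the two values of $G$ cancel and such an equation exists. In every other case, Corollary \ref{cor1} shows that the function does not even lie in $\D$.
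\end{proof}

\section{The $\xi$-integral and the class number series}

\begin{proof}[Proof of Theorem \ref{thm3}]
On $\mathcal L$, the factor ${}_1F_1$ in $W(s)$ is $O(e^{C\sqrt{|s|}})$. By Stirling's formula, $\int_{\mathcal L}W$ is therefore analytic for $|\arg\alpha|<\pi/4$, and \eqref{drz} extends to this sector.

We have $\xi(0)=\xi(1)=\frac12$, and
\[
{}_1F_1\Big(\frac12;\frac32;\frac{z^2}4\Big)=\frac{\sqrt\pi}z\erfi\Big(\frac z2\Big),\qquad{}_1F_1\Big(1;\frac32;\frac{z^2}4\Big)=\frac{\sqrt\pi}ze^{z^2/4}\erf\Big(\frac z2\Big).
\]
Hence $2\pi i$ times the residue of $W$ is $-B$ at $s=1$ and $A$ at $s=0$. It follows that $\int_{\mathcal B}W=G-B-A$, and \eqref{GR} gives \eqref{barnes}.

For real $z\ne0$ and $\alpha\to+\infty$, the function $G$ is bounded by \eqref{drz}, while $B\to0$ and $|A|\to\infty$. So $R$ and $G^*$ are unbounded, which proves the last assertion of the theorem.

It remains to prove \eqref{class}. Mordell's formula \cite[(2.18)]{mordell}, written with Hurwitz class numbers, states that for $\re a>0$,
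\begin{multline*}
\int_0^\infty\frac{xe^{-\pi ax^2}}{e^{2\pi x}-1}\,dx=-\frac1{4\pi a}+\frac18\sum_{n\ge0}r_3(n)e^{-\pi na}\\
-\sum_{n\ge1}\big(H(4n)-H(n)\big)\big(e^{-\pi na}+a^{-3/2}e^{-\pi n/a}\big).
\end{multline*}
Here $r_3(n)$ counts representations of $n$ as a sum of three squares. Use the theta transformation on half of the first sum, and then Gauss's formula $r_3(n)=12H(4n)-24H(n)$. This gives
\[
\int_0^\infty xe^{-\pi ax^2}\coth\pi x\,dx=-\frac12\sum_{n\ge0}\big(H(4n)+2H(n)\big)\big(e^{-\pi na}+a^{-3/2}e^{-\pi n/a}\big).
\]

Apply the operator $\sum_{k\ge0}\frac{b^{2k+1}}{(2k+1)!}\big(\frac1\pi\frac d{da}\big)^k$. By Cauchy's estimates it is continuous for locally uniform convergence in $a$, so it may be applied termwise and under the integral sign. It sends $xe^{-\pi ax^2}$ to $e^{-\pi ax^2}\sin bx$, and $e^{-\pi na}$ to $n^{-1/2}e^{-\pi na}\sin(b\sqrt n)$. Since
\[
a^{-3/2}e^{-\pi n/a}=\frac2{\sqrt n}\int_0^\infty xe^{-\pi ax^2}\sin(2\pi\sqrt n\,x)\,dx,
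\]
it sends $a^{-3/2}e^{-\pi n/a}$ to $(an)^{-1/2}e^{-b^2/(4\pi a)-\pi n/a}\sinh(b\sqrt n/a)$. Finally put $a=\alpha^2$ and $b=\sqrt\pi\alpha z$, and multiply by $\sqrt\alpha\,e^{z^2/8}$.
\end{proof}

\section{Concluding remarks and questions}

1. Our results concern functions of $z$ and sequences in $k$. They say nothing about a single number such as $I_0(1)$. Comparing coefficients in \eqref{class} gives a rapidly convergent series for each $I_n(\alpha)$, but we cannot decide whether $I_0(1)$ is algebraic over the field generated by $\pi$ and $\Gamma(1/4)$.

2. The hypothesis $\im\tau>0$ is what makes the series in Lemma \ref{formal} diverge. At non-zero rational $\tau$ the Mordell integral has an elementary evaluation \cite{mordell}, so Theorem \ref{thm2} does not extend to those points. Does some form of it hold for real irrational $\tau$?

3. Theorem \ref{thm2} treats arguments that are linear in $z$. It would be of interest to describe the relations among the functions $F(\tau_j,p_j(z))$ for arbitrary polynomials $p_j$.

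\end{document}
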